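\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\ep{\varepsilon}
\def\l{\lambda}
\def\k{\mathbf{k}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Katznelson--Tzafriri theorems beyond the Besov calculus]{Katznelson--Tzafriri theorems beyond the Besov calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power-bounded operator on a Banach space, and let $f$ be a holomorphic function on the unit disc which vanishes on $\sigma(T)\cap\T$. Batty and Seifert proved that $\|T^nf(T)\|\to0$, with no assumption of spectral synthesis, when $T$ has a bounded calculus for the analytic Besov algebra and $f$ lies in that algebra. We extend their theorem to all power-bounded operators, by requiring the decay of $f$ near $\sigma(T)\cap\T$ to outweigh the growth of a resolvent integral, and we show that this balance is sharp for general Banach spaces. Our main result is that on Banach lattices it is enough to match an arbitrarily small power of that growth. In particular, if $T$ is any power-bounded operator on an $L^p$-space, $1\le p\le\infty$, then the conclusion holds whenever $f$ has summable Taylor coefficients and is H\"older continuous of some positive order.
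\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a power-bounded operator on a non-zero complex Banach space $X$, and $M:=\sup_{n\ge0}\|T^n\|$. We write $\D$ for the open unit disc, $\T$ for its boundary, and $\sigma_u(T):=\sigma(T)\cap\T$ for the unitary spectrum. The disc algebra is denoted by $A(\D)$, the Wiener algebra by $W(\T)$, and the algebra of power series with summable coefficients by $W^+(\D)$. The subject of this paper begins with \cite[Theorem 5]{KT86}.

\begin{thm}[Katznelson, Tzafriri]\label{KT}
Suppose that $f\in W^+(\D)$ is of spectral synthesis with respect to $\sigma_u(T)$, that is, $f$ is a limit in $W(\T)$ of functions vanishing near $\sigma_u(T)$. Then $\lim_{n\to\infty}\|T^nf(T)\|=0$.
\end{thm}

One would like to assume only that $f$ vanishes on $\sigma_u(T)$. This is not enough in general \cite[p.\,319]{KT86}, and there are two established ways to compensate. One is to make $f$ smooth. It suffices that $f'\in W^+(\D)$ \cite{AOR87}, and indeed that $f\in W^+(\D)$ is H\"older continuous of order $1/2$, because such functions are of spectral synthesis by the Beurling--Pollard theorem; see \cite{Pol53}, \cite[Chapter V]{Kah70} and \cite{ST07}.

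The other way is to restrict $T$. Vanishing suffices for Hilbert space contractions \cite{ESZ90}, for polynomially bounded operators \cite{KvN97}, and for power-bounded operators on Hilbert spaces \cite{Lek09}. It also suffices for invertible isometries of $L^p$-spaces, as these generate semisimple algebras \cite{GT15}. We refer to \cite{BS22a} for a survey, and to \cite{CNV26} for recent work on the role of synthesis for $C_0$-semigroups.

The closest predecessor of our results is \cite[Theorem 1.5]{BS22}. For $f$ holomorphic on $\D$, put $m_f(r):=\max_{|z|=r}|f'(z)|$. The analytic Besov algebra $\B(\D)$ consists of those $f$ for which $m_f$ is integrable over $(0,1)$.

\begin{thm}[Batty, Seifert]\label{BS}
If $T$ has a bounded $\B(\D)$-calculus and $f\in\B(\D)$ vanishes on $\sigma_u(T)$, then $\lim_{n\to\infty}\|T^nf(T)\|=0$.
\end{thm}

The hypothesis on $T$ is automatic on Hilbert spaces \cite{Pel82}, but it fails already for the bilateral shift on $\ell^p$ when $p\ne2$. We shall dispense with it. For $t\ge1$, define
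\[
\gamma_T(t):=\sup\,(1-r)\int_{-\pi}^{\pi}\big|\langle (I-re^{i\theta}T)^{-2}x,x^*\rangle\big|\,d\theta,
\]
where the supremum is over $0\le r\le1-1/t$ and unit vectors $x\in X$, $x^*\in X^*$. This function is non-decreasing, and Parseval's identity gives
\begin{equation}\label{sqrt}
2\pi\le\gamma_T(t)\le2\pi M\sqrt t.
\end{equation}
Boundedness of $\gamma_T$ is the discrete Gomilko--Shi--Feng condition, and it is equivalent to the existence of a bounded $\B(\D)$-calculus; see \cite{Arn21} and \cite[Section 3]{BS22}.

Let $\A_T$ be the space of all $f\in A(\D)$ such that
\[
f(T):=\lim_{r\to1-}f(rT)
\]
exists in operator norm. It contains $W^+(\D)$. Let $\B_T(\D)$ be the space of holomorphic functions $f$ on $\D$ such that
\[
\int_0^1\gamma_T\Big(\frac1{1-r}\Big)\,m_f(r)\,dr<\infty.
\]
Finally, for $f\in A(\D)$ and $\delta>0$, let
\[
\omega_f(\delta):=\sup\big\{|f(z)|:z\in\overline\D,\ \dist(z,\sigma_u(T))\le\delta\big\},
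\]
with $\omega_f=0$ if $\sigma_u(T)$ is empty. Below, $N$ always denotes an integer, $N\ge2$.

\begin{thm}\label{general}
Let $T$ be a power-bounded operator on a Banach space.
\begin{enumerate}[\rm(a)]
\item There is an absolute constant $C$ such that, for all $f\in\A_T$,
\[
\limsup_{n\to\infty}\|T^nf(T)\|\le CM\liminf_{N\to\infty}\gamma_T(N)\,\omega_f(1/N).
\]
\item If $f\in\B_T(\D)$, then $f\in\A_T$. If in addition $f$ vanishes on $\sigma_u(T)$, then $\lim_{n\to\infty}\|T^nf(T)\|=0$.
\end{enumerate}
\end{thm}

When $\gamma_T$ is bounded, $\B_T(\D)=\B(\D)$ and part (b) is Theorem \ref{BS}. The next result shows that the lower limit in (a) must be zero, and not merely finite, if the conclusion of Theorem \ref{BS} is to follow. It also shows that no unbounded growth of $\gamma_T$, however slow, can be allowed without some condition on the decay of $f$.

\begin{thm}\label{sharp}
There exist an invertible isometry $T$ on a Banach space and a function $f\in W^+(\D)$ vanishing on $\sigma(T)$ such that
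\[
f(T)\ne0\qquad\text{and}\qquad\sup_N\gamma_T(N)\,\omega_f(1/N)<\infty.
\]
In addition, either one of the following can be arranged.
\begin{enumerate}[\rm(a)]
\item For a prescribed $\alpha\in(0,1/3)$, $\gamma_T(N)=O(N^\alpha)$ and $f$ is H\"older continuous of order $\alpha$ on $\overline\D$.
\item For a prescribed positive, non-decreasing, unbounded sequence $\gamma$, $\gamma_T(N)=O(\gamma(N))$.
\end{enumerate}
\end{thm}

Our main result is that this obstruction disappears on a large class of spaces. Recall that $X$ has \emph{local unconditional structure} \cite{GL74} if there is a constant $\Lambda$ with the following property. For every finite-dimensional subspace $F$ of $X$ there are a finite-dimensional space $U$ with a $1$-unconditional basis, and operators $A:F\to U$ and $B:U\to X$, such that $\|A\|\le1$, $\|B\|\le\Lambda$ and $BAx=x$ for $x\in F$. All complemented subspaces of Banach lattices have this property; see \cite[Chapter 17]{DJT95}.

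\begin{thm}\label{main}
Let $T$ be a power-bounded operator on a Banach space with local unconditional structure. Let $f\in\A_T$ vanish on $\sigma_u(T)$, and assume that
\begin{equation}\label{epscond}
\liminf_{N\to\infty}\gamma_T(N)^\ep\,\omega_f(1/N)<\infty
\end{equation}
for some $\ep>0$. Then $\lim_{n\to\infty}\|T^nf(T)\|=0$.
\end{thm}

By \eqref{sqrt}, a function which is H\"older continuous of order $\alpha$ and vanishes on $\sigma_u(T)$ satisfies \eqref{epscond} with $\ep=2\alpha$. This gives a statement in which nothing is assumed about the resolvent.

\begin{cor}\label{holder}
Let $T$ be a power-bounded operator on a Banach lattice, for example on $C(K)$ or on $L^p(\mu)$ with $1\le p\le\infty$. Let $f\in W^+(\D)$ be H\"older continuous of some positive order on $\overline\D$. If $f$ vanishes on $\sigma_u(T)$, then $\lim_{n\to\infty}\|T^nf(T)\|=0$.
\end{cor}

Here $T$ need not be positive, regular or contractive. Thus on lattices the Beurling--Pollard exponent $1/2$ can be replaced by any positive number, whereas Theorem \ref{sharp}(a) shows that this is false on general Banach spaces. We have not been able to decide whether H\"older continuity can be omitted altogether from Corollary \ref{holder}; see Remark \ref{end}(b).

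Section \ref{gen} proves Theorem \ref{general}, by combining the cut-off technique of Beurling and Pollard with estimates of the kind used in \cite{Arn21} and \cite{BS22}. Section \ref{lat} contains two facts about finite-dimensional lattices. They are used in Section \ref{pf} to prove Theorem \ref{main}, together with transference in the manner of Coifman and Weiss \cite{CW77} and a new argument which compares two changes of density. Section \ref{ex} is devoted to the example in Theorem \ref{sharp} and some closing remarks.

\section{The general case}\label{gen}

In this section and the next, $C$ denotes absolute constants. For $h\in W(\T)$ and $n\ge0$, put
\[
T_n[h]:=\sum_{k\ge0}\hat h(k-n)T^k.
\]
Then $\|T_n[h]\|\le M\|h\|_W$, and $T_n[h]=T^nh(T)$ if $h\in W^+(\D)$. If $h$ is a trigonometric polynomial of degree at most $n$, then $T_n[h]=(z^nh)(T)$. For $g\in C^2(\T)$ we write
\[
\|g\|_{(N)}:=\|g\|_\infty+N^{-1}\|\partial_\theta g\|_\infty+N^{-2}\|\partial_\theta^2g\|_\infty.
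\]

\begin{prop}\label{poly}
\begin{enumerate}[\rm(a)]
\item If $q$ is a polynomial and $\hat q$ is supported in $[N,5N]$, then $\|q(T)\|\le C\gamma_T(N)\|q\|_\infty$.
\item For every trigonometric polynomial $g$,
\[
\limsup_{n\to\infty}\|T_n[g]\|\le CM\gamma_T(N)\|g\|_{(N)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $r=1-1/N$ and $h(z):=\int_0^1q(tz/r)\,dt$. Then $\hat h(k)=\hat q(k)(k+1)^{-1}r^{-k}$, so
\[
q(T)=\frac1{2\pi}\int_{-\pi}^\pi h(e^{i\theta})(I-re^{-i\theta}T)^{-2}\,d\theta.
\]
The maximum principle and the Schwarz lemma give
\[
|q(tz/r)|\le t^Nr^{-5N}\|q\|_\infty\le4^5t^N\|q\|_\infty,\qquad z\in\T,\ 0\le t\le1.
\]
Hence $\|h\|_\infty\le4^5N^{-1}\|q\|_\infty$, and (a) follows from the definition of $\gamma_T$.

(b) Write $g=\sum_{j\in\Z}g_j$, where $\hat g_j(k)=(1-|k/N-j|)_+\,\hat g(k)$. The sum is finite. Each $g_j$ is the convolution of $g$ with a modulated Fej\'er kernel, so $\|g_j\|_\infty\le\|g\|_\infty$ and $\|\partial_\theta^2g_j\|_\infty\le\|\partial_\theta^2g\|_\infty$.

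If a polynomial $q$ vanishes to order $l\ge1$ at $0$, then the formula $q(z)=\int_0^1zq'(tz)\,dt$ and the Schwarz lemma show that $\|q\|_\infty\le l^{-1}\|\partial_\theta q\|_\infty$. Applying this twice, to $g_j$ or to its conjugate, we get
\[
\|g_j\|_\infty\le(|j|-1)^{-2}N^{-2}\|\partial_\theta^2g\|_\infty,\qquad|j|\ge2.
\]
Thus $\sum_j\|g_j\|_\infty\le C\|g\|_{(N)}$. For large $n$, the operator $T_n[g_j]$ is a power of $T$ multiplied by $(z^{(2-j)N}g_j)(T)$, and (a) applies to the latter.
\end{proof}

The following proposition is the only place where the unitary spectrum is used in the proofs of Theorems \ref{general}(a) and \ref{main}.

\begin{prop}\label{local}
Let $f\in\A_T$. There are trigonometric polynomials $g_N$ such that $\|g_N\|_{(N)}\le C\omega_f(1/N)$ and
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\|T^nf(T)-T_n[g_N]\|=0.
\]
\end{prop}

\begin{proof}
If $\sigma_u(T)$ is empty, then $\|T^n\|\to0$ and we take $g_N=0$. Assume that it is non-empty. We first recall the standard fact (see \cite[Section 2.1]{BS22a}) that $\|T_n[h]\|\to0$ if $h\in W(\T)$ vanishes near $\sigma_u(T)$. Indeed, Abel summation gives
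\[
T_n[h]=\frac1{2\pi}\int_{-\pi}^\pi e^{in\theta}h(e^{i\theta})(I-e^{-i\theta}T)^{-1}\,d\theta,
\]
and the Riemann--Lebesgue lemma applies.

Let $\delta=1/(4N)$, $r=1-\delta$ and $f_r(z):=f(rz)$. By mollifying the indicator function of the $\delta$-neighbourhood of $\sigma_u(T)$, we obtain $\phi\in C^\infty(\T)$ which equals $1$ near $\sigma_u(T)$, is supported within distance $2\delta$ of that set, and satisfies $\|\phi\|_{(N)}\le C$. For $z$ in the support of $\phi$, the closed disc with centre $rz$ and radius $\delta$ lies in $\overline\D$, within distance $1/N$ of $\sigma_u(T)$. Cauchy's estimates therefore give $\|\phi f_r\|_{(N)}\le C\omega_f(1/N)$.

Let $g_N$ be a Fej\'er mean of $\phi f_r$ with $\|g_N-\phi f_r\|_W\le1/N$. It satisfies the same estimate as $\phi f_r$. Since $(1-\phi)f_r$ vanishes near $\sigma_u(T)$,
\[
\limsup_{n\to\infty}\|T^nf(T)-T_n[g_N]\|\le M\|f(T)-f(rT)\|+M/N,
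\]
and this tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Part (a) is immediate from Propositions \ref{poly}(b) and \ref{local}.

For (b), let $h\in W^+(\D)$ and $0<r<1$. Then
\[
\frac1{2\pi}\int_{-\pi}^\pi h'(re^{i\theta})\,T(I-re^{-i\theta}T)^{-2}\,d\theta=\sum_{k\ge1}k^2\hat h(k)r^{2k-2}T^k.
\]
As in \cite[Theorem 3.2]{BS22}, multiplying by $4r\log r^{-1}$ and integrating over $(0,1)$ produces $h(T)-h(0)I$. Since $r\log r^{-1}\le1-r$, it follows that
\[
\|h(T)\|\le|h(0)|+\frac{2M}{\pi}\int_0^1\gamma_T\Big(\frac1{1-r}\Big)m_h(r)\,dr.
\]
Let $f\in\B_T(\D)\subseteq\B(\D)\subseteq A(\D)$, and take $h=f_s-f_t$ with $s,t\in(0,1)$. Then $m_h\le2m_f$, and $m_h\to0$ pointwise as $s,t\to1$. By dominated convergence, $f\in\A_T$.

Suppose that $f$ vanishes on $\sigma_u(T)$. Let $\l\in\sigma_u(T)$, let $z\in\overline\D$ satisfy $|z-\l|\le1/N$, and put $r=1-1/N$. Join $z$ to $\l$ by line segments through $rz$ and $r\l$. As $m_f$ is non-decreasing, each segment changes $f$ by at most $\int_r^1m_f(s)\,ds$. Hence
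\[
\gamma_T(N)\,\omega_f(1/N)\le3\int_{1-1/N}^1\gamma_T\Big(\frac1{1-s}\Big)m_f(s)\,ds\to0,\qquad N\to\infty,
\]
and (a) applies.
\end{proof}

\section{Finite-dimensional lattices}\label{lat}

Let $\Omega$ be a finite set. By a \emph{lattice on $\Omega$} we mean $\C^\Omega$ with a norm such that $\|\zeta\|\le\|\zeta'\|$ whenever $|\zeta|\le|\zeta'|$ pointwise. The dual space, under the pairing $\langle\zeta,\eta\rangle=\sum_{v\in\Omega}\zeta(v)\eta(v)$, is again a lattice on $\Omega$. We use Krivine's form of Grothendieck's inequality \cite[Theorem 1.f.14]{LT79}: there is an absolute constant $K$ such that
\begin{equation}\label{kriv}
\Big\|\Big(\sum_l|S\zeta_l|^2\Big)^{1/2}\Big\|\le K\|S\|\,\Big\|\Big(\sum_l|\zeta_l|^2\Big)^{1/2}\Big\|
\end{equation}
for every operator $S$ on a lattice and all finite families $(\zeta_l)$. The complex case follows from the real one by separating real and imaginary parts.

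For a weight $w:\Omega\to(0,\infty)$, let $\|\zeta\|_w^2:=\sum_v|\zeta(v)|^2w(v)$. We write $\|S\|_w$ for the corresponding operator norm, and we note that the dual norm is $\|\cdot\|_{1/w}$. The next lemma is a version of the change of density of Johnson and Jones \cite{JJ78}; see \cite[Section 2.3]{KLW} for results of this kind on Banach function spaces. We include a short proof.

\begin{lem}\label{weight}
Let $Y$ be a lattice on $\Omega$, let $S_1,\dots,S_4$ be operators on $Y$, and let $\xi\in Y$ and $\eta\in Y^*$ satisfy $\|\xi\|\le a$ and $\|\eta\|\le b$, where $a,b>0$. There is a weight $w$ such that
\[
\|S_j\|_w\le C\|S_j\|\quad(1\le j\le4),\qquad\|\xi\|_w\le Ca,\qquad\|\eta\|_{1/w}\le Cb.
\]
\end{lem}

\begin{proof}
We may assume that each $S_j$ has norm $0$ or $1$. Let $S_0\zeta:=(ab)^{-1}\langle\zeta,\eta\rangle\xi$, so that $\|S_0\|\le1$. Let $\mathcal C\subseteq\R^\Omega$ be the convex hull of the vectors
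\[
\sum_{j=0}^4|S_j\zeta|^2-(6K)^2|\zeta|^2,
\]
where $\zeta$ runs through the Euclidean unit sphere. This set is compact. If it contained a non-negative vector, there would be a finite family $(\zeta_l)$, not all zero, such that
\[
6K\Big(\sum_l|\zeta_l|^2\Big)^{1/2}\le\sum_{j=0}^4\Big(\sum_l|S_j\zeta_l|^2\Big)^{1/2}
\]
pointwise. That contradicts \eqref{kriv}. Separating $\mathcal C$ from the positive cone, we obtain $w\ge0$ such that
\[
\sum_{j=0}^4\|S_j\zeta\|_w^2<(6K)^2\|\zeta\|_w^2,\qquad\zeta\ne0.
\]
This forces $w>0$ everywhere and $\|S_j\|_w\le6K$. For $j=0$ it says that $\|\xi\|_w\|\eta\|_{1/w}\le6Kab$. Multiplying $w$ by a suitable constant completes the proof.
\end{proof}

Given a lattice $U$ on $\Omega$, we identify functions $\zeta$ on $\Omega\times\{0,\dots,N-1\}$ with sequences $(\zeta(n))_{0\le n<N}$ in $U$. There are two natural lattices on this set, $\ell^2_N(U)$ and $U(\ell^2_N)$, with respective norms
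\[
\Big(\sum_n\|\zeta(n)\|_U^2\Big)^{1/2}\qquad\text{and}\qquad\Big\|\Big(\sum_n|\zeta(n)|^2\Big)^{1/2}\Big\|_U.
\]
We need two estimates in the second norm. The averaging in the proof of (b) is related to the proof of $R$-boundedness of operator-valued symbols in \cite{CP01}.

\begin{lem}\label{square}
Let $U$ be a lattice on $\Omega$.
\begin{enumerate}[\rm(a)]
\item Let $c$ be a linear map from the trigonometric polynomials of degree less than $2N$ into $U$, with $\|c(q)\|\le\Gamma\|q\|_\infty$. Then
\[
\Big\|\Big(\frac1N\sum_{|n|<N}|c(z^n)|^2\Big)^{1/2}\Big\|_U\le C\Gamma.
\]
\item Let $g$ be a trigonometric polynomial. Let $\Theta$ be a linear map from the trigonometric polynomials of degree at most $\deg g+2N$ into $L(U)$, with $\|\Theta(z^n)\|\le\Gamma$ for each monomial. Then the operator $S_g$ given by
\begin{equation}\label{Sg}
(S_g\zeta)(n):=\frac1N\sum_{n'=0}^{N-1}\Theta(z^{n-n'}g)\,\zeta(n'),\qquad0\le n<N,
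\end{equation}
has norm at most $C\Gamma\|g\|_{(N)}$ on $U(\ell^2_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\l=e^{2\pi i/(4N)}$, and let $K_d(z):=\sum_n(1-|n|/d)_+z^n$ be the Fej\'er kernel. The index $l$ runs from $0$ to $4N-1$.

(a) The functions $F_l(z):=(2N)^{-1}K_{2N}(\l^lz)$ are non-negative on $\T$, and their sum is $2$. So $\|\sum_l\pm F_l\|_\infty\le2$ for every choice of signs. Applying Khintchine's inequality at each point of $\Omega$, and then the triangle inequality in $U$, we get
\[
\Big\|\Big(\sum_l|c(F_l)|^2\Big)^{1/2}\Big\|_U\le C\,\mathbb E\Big\|c\Big(\sum_l\pm F_l\Big)\Big\|_U\le C\Gamma.
\]
By Parseval's identity on $\Z/4N\Z$,
\[
\sum_l|c(F_l)|^2=\frac1N\sum_{|n|<2N}\Big(1-\frac{|n|}{2N}\Big)^2|c(z^n)|^2\ge\frac1{4N}\sum_{|n|<N}|c(z^n)|^2.
\]

(b) Let $V:=N^{-1}(2K_{2N}-K_N)$. Then $\hat V(n)=1/N$ for $|n|\le N$, and $\hat V(n)=0$ for $|n|\ge2N$. Hence $S_g$ is a compression of the convolution operator on $\Z/4N\Z$ with kernel $\hat V(n)\Theta(z^ng)$, $-2N<n\le2N$. The unitary Fourier transform on this group is an isometry of $U(\ell^2_{4N})$, and it turns the convolution into the map
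\[
(\zeta_l)\mapsto(\Theta(G_l)\zeta_l),\qquad G_l(z):=V(\l^{-l}z)g(z).
\]
With normalised measure on $\T$, Bernstein's inequality gives $\|\partial_\theta^jV\|_{L^1}\le3(2N)^j/N$. It follows that $\|G_l\|_{L^1}+N^{-2}\|\partial_\theta^2G_l\|_{L^1}\le CN^{-1}\|g\|_{(N)}$, so
\[
|\hat G_l(n)|\le b_n:=\frac{C\|g\|_{(N)}}{N(1+n^2/N^2)}
\]
for all $l$ and $n$. By Minkowski's inequality we have, pointwise on $\Omega$,
\[
\Big(\sum_l|\Theta(G_l)\zeta_l|^2\Big)^{1/2}\le\sum_{|n|\le\deg g+2N}b_n\Big(\sum_l|\Theta(z^n)\zeta_l|^2\Big)^{1/2}.
\]
Now use \eqref{kriv} and the estimate $\sum_nb_n\le C\|g\|_{(N)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

We first describe the idea. Transference represents a power of $T$ by an operator $P$, and $f(T)$ by an operator $S$, on sequences with values in a lattice. Both are bounded in $\ell^2_N(U)$, and $S$ is small in $U(\ell^2_N)$. Lemma \ref{weight} gives one weight for each of these norms. We divide the underlying set into levels according to the ratio of the weights. Condition \eqref{epscond} allows us to use a bounded number of levels while ensuring that $S$ raises the level, up to a small error. In a long product of copies of $P$, some factor must fail to raise the level. Since $f(T)$ can be moved to that factor, the product is small.

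\begin{proof}[Proof of Theorem \ref{main}]
If $\gamma_T$ is bounded, the result follows from Theorem \ref{general}(a). So assume that $\gamma_T(N)\to\infty$. After replacing $\ep$ by $\ep/3$, we have
\begin{equation}\label{subseq}
\gamma_T(N)^{2\ep}\omega_f(1/N)\to0
\end{equation}
as $N\to\infty$ through some infinite set $\mathcal N$. Fix an integer $L\ge1+2/\ep$, and put $m:=2L$.

Let $\delta>0$, and choose a polynomial $p$ with $\|f(T)-p(T)\|\le\delta$. In this proof, $C$ denotes constants depending only on $\ep$, $L$, $M$ and $\Lambda$, while $C_p$ may also depend on $p$.

Take $g=g_N$ from Proposition \ref{local}, where $N\in\mathcal N$ is so large that $N>\deg p$ and $\limsup_n\|T_n[p-g]\|<2M\delta$. Write $\gamma:=\gamma_T(N)$. Choose $n_0\ge\deg p+\deg g+3N$ such that
\begin{equation}\label{n0}
\|T_n[p-g]\|\le2M\delta,\qquad n\ge n_0-N.
\end{equation}
Let $\mathcal P$ be the space of trigonometric polynomials of degree at most $n_0$, and put $[q]:=T_{n_0}[q]=(z^{n_0}q)(T)$ for $q\in\mathcal P$. Finally, fix unit vectors $x\in X$ and $x^*\in X^*$. We shall estimate $\langle T^{(m+1)n_0}p(T)x,x^*\rangle$.

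\smallskip
\emph{Step 1: transference.} Let $X_0:=\C x$. For $i=1,\dots,m$ in turn, let $F_i$ be the span of the subspaces $[q]X_{i-1}$ for $q\in\mathcal P$. This space is finite-dimensional. Choose a finite-dimensional lattice $U_i$ and operators $A_i:F_i\to U_i$ and $B_i:U_i\to X$ as in the definition of local unconditional structure, and put $X_i:=B_iU_i$. Let $U$ be the $\ell^1$-sum of $U_1,\dots,U_m$. It is a lattice on a finite set $\Omega$.

For $q\in\mathcal P$, let $\Theta(q)\in L(U)$ map $U_i$ into $U_{i+1}$ by $A_{i+1}[q]B_i$ for $i<m$, and let it vanish on $U_m$. Define $c(q)\in U$ and $c^*(q)\in U^*$ by
\[
c(q):=A_1[q]x\in U_1,\qquad\langle(u_1,\dots,u_m),c^*(q)\rangle:=\langle[q]B_mu_m,x^*\rangle.
\]
These three objects depend linearly on $q$, and their norms are at most $C\|[q]\|$. Since $B_iA_i$ is the identity on $F_i$,
\begin{equation}\label{prod}
\big\langle\Theta(q_{m-1})\cdots\Theta(q_1)c(q_0),c^*(q_m)\big\rangle=\big\langle[q_m]\cdots[q_0]x,x^*\big\rangle.
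\end{equation}

Put $Y_0:=\ell^2_N(U)$ and $Y_1:=U(\ell^2_N)$. For $q$ of degree at most $n_0-N$, define $S_q$ as in \eqref{Sg}, and let $P:=S_1$. Let
\[
\xi(n):=N^{-1/2}c(z^n),\qquad\eta(n):=N^{-1/2}c^*(z^{-n}),\qquad0\le n<N.
\]
Expanding the sums and using \eqref{prod}, we find that
\begin{equation}\label{transf}
\langle P^{m-2}S_p\xi,\eta\rangle=\langle T^{(m+1)n_0}p(T)x,x^*\rangle.
\end{equation}

The norm of $S_q$ on $Y_0$ is at most $C\max_{|n|<N}\|T_{n_0+n}[q]\|$. Together with \eqref{n0}, this gives
\begin{equation}\label{Y0}
\|P\|_{Y_0}+\|\xi\|_{Y_0}+\|\eta\|_{Y_0^*}\le C,\qquad\|S_p\|_{Y_0}\le C_p,\qquad\|S_p-S_g\|_{Y_0}\le C\delta.
\end{equation}
If $\deg q<2N$, then $[q]=T^{n_0-3N}(z^{3N}q)(T)$, so $\|[q]\|\le C\gamma\|q\|_\infty$ by Proposition \ref{poly}(a). We apply Lemma \ref{square}(a) to $c$ and to $c^*$, noting that the norm of $Y_1^*$ is dominated by that of $U^*(\ell^2_N)$, and we apply Lemma \ref{square}(b) to $\Theta$. This gives
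\begin{equation}\label{Y1}
\|\xi\|_{Y_1}+\|\eta\|_{Y_1^*}\le C\gamma,\qquad\|S_g\|_{Y_1}\le C\omega_f(1/N).
\end{equation}

Let $\tau$ be the cyclic shift, $(\tau\zeta)(n):=\zeta(n+1\bmod N)$. It is an isometry of both $Y_0$ and $Y_1$. For $0\le s\le\deg p$, the matrix of $\tau^sP$ differs from that of $S_{z^s}$ in at most $s$ rows, and the matrix of $P\tau^s$ differs from it in at most $s$ columns. The entries of these $N\times N$ matrices are operators on $U$ of norm at most $C/N$. Consequently,
\begin{equation}\label{inter}
\|S_p-p(\tau)P\|_{Y_0}+\|S_p-Pp(\tau)\|_{Y_0}\le C_pN^{-1/2}.
\end{equation}

\smallskip
\emph{Step 2: levels.} Apply Lemma \ref{weight} in $Y_0$ to $\tau,\tau^{-1},P,S_p,\xi,\eta$, and in $Y_1$ to $\tau,\tau^{-1},S_g,0,\xi,\eta$. By \eqref{Y0} and \eqref{Y1}, we obtain weights $w_0$ and $w_1$ on $\Omega\times\{0,\dots,N-1\}$ such that
\begin{gather}
\|P\|_{w_0}+\|\xi\|_{w_0}+\|\eta\|_{1/w_0}\le C,\qquad\|S_p\|_{w_0}\le C_p,\label{w0}\\
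\|\xi\|_{w_1}+\|\eta\|_{1/w_1}\le C\gamma,\qquad\|S_g\|_{w_1}\le C\omega_f(1/N).\label{w1}
\end{gather}
Moreover $\tau^{\pm1}$ have norm at most $C$ for both weights. Testing this on the unit vectors shows that each weight changes by a factor of at most $C$ when $n$ is replaced by $n+1\bmod N$.

Define a real function $\ell$ by $w_0=\gamma^{2\ep\ell}w_1$. Then
\begin{equation}\label{conv}
\|\zeta\|_{w_0}=\|\gamma^{\ep\ell}\zeta\|_{w_1},\qquad\|\zeta\|_{1/w_0}=\|\gamma^{-\ep\ell}\zeta\|_{1/w_1},
\end{equation}
and $\ell$ changes by at most $C/\log\gamma$ under the cyclic shift. Let $\ell':=\max\{-L,\min\{L,\ell\}\}$, and for integers $k\in[-L,L]$ put
\[
\chi_k:=(1-|\ell'-k|)_+.
\]
We regard these functions as multiplication operators. They are contractions in every lattice norm, and their sum is the identity. They also change by at most $C/\log\gamma$ under the cyclic shift, so
\begin{equation}\label{comm}
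\|\chi_k\,p(\tau)-p(\tau)\chi_k\|_{Y_0}\le C_p/\log\gamma.
\end{equation}

On the support of $\chi_k$ we have $\ell\ge k-1$ if $k>-L$, and $\ell\le k+1$ if $k<L$. By \eqref{conv},
\[
\|\chi_k\zeta\|_{w_1}\le\gamma^{-\ep(k-1)}\|\zeta\|_{w_0}\quad(k>-L),\qquad
\|\chi_j\zeta\|_{w_0}\le\gamma^{\ep(j+1)}\|\zeta\|_{w_1}\quad(j<L).
\]
Combining these with \eqref{w1} yields
\begin{equation}\label{raise}
\|\chi_jS_g\chi_k\|_{w_0}\le C\gamma^{2\ep}\omega_f(1/N)\qquad\text{if }k>-L,\ j<L\text{ and }j\le k.
\end{equation}
In the same way, since $\ep(L-1)\ge2$,
\begin{equation}\label{ends}
\|\chi_{-L}\xi\|_{w_0}+\|\chi_L\eta\|_{1/w_0}\le\gamma^{-\ep(L-1)}\big(\|\xi\|_{w_1}+\|\eta\|_{1/w_1}\big)\le C/\gamma.
\end{equation}

\smallskip
\emph{Step 3: expansion of the product.} Let $\k=(k_1,\dots,k_m)$ be a sequence of integers in $[-L,L]$. For $1\le i<m$ and an operator $R$, put
\[
\Phi_{\k,i}(R):=\langle\chi_{k_m}R_{m-1}\chi_{k_{m-1}}\cdots\chi_{k_2}R_1\chi_{k_1}\xi,\eta\rangle,
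\]
where $R_i=R$ and $R_j=P$ for $j\ne i$. By \eqref{transf},
\begin{equation}\label{sum}
\langle T^{(m+1)n_0}p(T)x,x^*\rangle=\sum_\k\Phi_{\k,1}(S_p),
\end{equation}
and the number of terms is $(2L+1)^m$.

If $k_1=-L$ or $k_m=L$, then \eqref{w0} and \eqref{ends} give $|\Phi_{\k,1}(S_p)|\le C_p/\gamma$.

Suppose now that $k_1>-L$ and $k_m<L$. We claim that there is an index $i<m$ such that
\begin{equation}\label{index}
k_i>-L,\qquad k_{i+1}<L,\qquad k_{i+1}\le k_i.
\end{equation}
Otherwise $k_{i+1}\ge\min\{k_i+1,L\}$ whenever $k_i>-L$. By induction $k_i\ge\min\{i-L,L\}$ for all $i$. As $m=2L$, this gives $k_m=L$, a contradiction.

By \eqref{inter} and \eqref{comm}, the operators $S_p\chi_kP$ and $P\chi_kS_p$ differ in $Y_0$-norm by at most $C_p(N^{-1/2}+1/\log\gamma)$. So we can move $S_p$, one position at a time, to an index $i$ satisfying \eqref{index}, and then replace it by $S_g$. Using \eqref{Y0} for the other factors, we obtain
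\[
|\Phi_{\k,1}(S_p)-\Phi_{\k,i}(S_g)|\le C\delta+C_p\big(N^{-1/2}+1/\log\gamma\big).
\]
The product defining $\Phi_{\k,i}(S_g)$ contains $\chi_{k_{i+1}}S_g\chi_{k_i}$. Hence, by \eqref{raise} and \eqref{w0},
\[
|\Phi_{\k,i}(S_g)|\le C\gamma^{2\ep}\omega_f(1/N).
\]

We insert these estimates in \eqref{sum}. Neither the constants nor $n_0$ depend on $x$ and $x^*$, so
\[
\|T^{(m+1)n_0}p(T)\|\le C\delta+C\gamma^{2\ep}\omega_f(1/N)+C_p\big(N^{-1/2}+1/\log\gamma\big).
\]
Since $T$ is power-bounded and $\|f(T)-p(T)\|\le\delta$, the same bound holds for $\limsup_n\|T^nf(T)\|$, with larger constants. Let $N\to\infty$ in $\mathcal N$, keeping $p$ fixed. By \eqref{subseq}, $\limsup_n\|T^nf(T)\|\le C\delta$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{ex}

The construction is based on Schwartz's theorem that synthesis fails for the sphere in $\R^3$ \cite{Sch48}. We use it in operator form, as Arveson did \cite{Arv74}, and we pass to the circle by a coding of digits which goes back to Varopoulos \cite{Var67}. What has to be added is that $f$ can be taken holomorphic, and that the estimates for $f$ and $\gamma_T$ match exactly.

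\begin{prop}\label{example}
Let $a\ge2$ be an integer, let $b=16a^3$, and let $(n_j)_{j\ge1}$ be a strictly increasing sequence of positive integers. There exist an invertible isometry $T$, a function $f\in W^+(\D)$ vanishing on $\sigma(T)$, and a constant $C$, such that $f(T)\ne0$ and the following hold for all $j\ge1$.
\begin{enumerate}[\rm(i)]
\item $\gamma_T(N)\le Ca^j$ if $N\le b^{n_{j+1}}$.
\item $|f(z)-f(z')|\le Ca^{-j}$ if $z,z'\in\overline\D$ and $|z-z'|\le b^{-n_j}$.
\end{enumerate}
\end{prop}

\begin{proof}
Constants may depend on $a$. Let $\Sigma$ be the compact space of sequences $s=(s_j)_{j\ge1}$ in $\{0,\dots,a-1\}^3$, with the uniform product measure. The map $\pi(s):=\sum_ja^{-j}s_j$ identifies $H:=L^2(\Sigma)$ with $L^2(Q)$, where $Q=[0,1]^3$. A \emph{cylinder of level $j$} is a subset of $\Sigma$ obtained by fixing $s_1,\dots,s_j$. Its image under $\pi$ is a closed cube of side $a^{-j}$.

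The linear form $e(v):=v_1+2av_2+4a^2v_3$ is injective on $D:=\{v\in\Z^3:\max_i|v_i|<a\}$, and $|e(v)|<b/4$ there. Put
\[
u(s):=\exp\Big(2\pi i\sum_{j\ge1}e(s_j)b^{-n_j}\Big),\qquad s\in\Sigma.
\]

\smallskip
\emph{The function.} For integers $d$ with $|d|<b/4$, let $E_d$ be the set of points $\exp(2\pi i\sum_{n\ge1}d_nb^{-n})$, where $d_n\in\Z$, $|d_n|<b/4$ and $d_1=d$. These compact sets are pairwise disjoint. For each $n$, their union $E$ is covered by $(b/2)^n$ arcs of length $O(b^{-n})$, so $\log\dist(\cdot,E)$ is integrable on $\T$.

Let $A^1$ be the Banach algebra of holomorphic functions whose derivatives belong to $A(\D)$. It is contained in $W^+(\D)$, and its characters are the evaluations at points of $\overline\D$. Carleson \cite{Car52} proved that a closed subset of $\T$ with the above integrability property is the exact zero set in $\overline\D$ of some function in $A^1$. Choose $h_1,h_2\in A^1$ with zero sets $E_d$ and $E\setminus E_d$, respectively. They have no common zero, so $k_1h_1+k_2h_2=1$ for some $k_1,k_2\in A^1$. The function $k_2h_2$ equals $1$ on $E_d$ and $0$ on $E\setminus E_d$. Taking linear combinations, we obtain $\psi\in(A^1)^3$ such that $\psi=v$ on $E_{e(v)}$ for each $v\in D$. Define
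\[
F(z):=\sum_{j\ge1}a^{-j}\psi\big(z^{b^{n_j-1}}\big),\qquad f:=F_1^2+F_2^2+F_3^2-1,
\]
where $F_1,F_2,F_3$ are the components of $F$. Then $f\in W^+(\D)$.

If $z=u(s)\overline{u(t)}$, then $z^{b^{n_j-1}}\in E_{e(s_j-t_j)}$. Thus $F(z)=\pi(s)-\pi(t)$, and
\begin{equation}\label{symbol}
f\big(u(s)\overline{u(t)}\big)=|\pi(s)-\pi(t)|^2-1,\qquad s,t\in\Sigma.
\end{equation}
Since $\psi$ is Lipschitz on $\overline\D$, for $|z-z'|\le b^{-n_j}$ we have
\[
|F(z)-F(z')|\le C\sum_{l\le j}a^{-l}b^{n_l-n_j}+C\sum_{l>j}a^{-l}\le Ca^{-j}.
\]
This proves (ii).

\smallskip
\emph{The operator.} Let $\mathcal M$ be the algebra of maps $A\mapsto\sum_k\phi_kA\phi_k'$ on $L(H)$, where $\phi_k,\phi_k'\in C(\Sigma)$ act by multiplication and $\sum_k\|\phi_k\|_\infty\|\phi_k'\|_\infty<\infty$. Such a map is weak*-continuous, and it multiplies the kernel of a Hilbert--Schmidt operator by the \emph{symbol} $\sum_k\phi_k(s)\phi_k'(t)$. Therefore it is determined by its symbol.

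Let $\Delta:=\{(s,t):|\pi(s)-\pi(t)|=1\}$. Call a pair $(J,J')$ of cylinders of the same level \emph{admissible} if $J\times J'$ meets $\Delta$. Let $X$ be the space of all $A\in L(H)$ such that $1_JA1_{J'}=0$ for every pair which is not admissible. This closed subspace is invariant under $\mathcal M$. Define $TA:=uA\bar u$ for $A\in X$. Then $T$ is an invertible isometry, and for $G\in W(\T)$ the operator $G(T)$ is the restriction to $X$ of the element of $\mathcal M$ with symbol $G(u(s)\overline{u(t)})$.

If the symbol of $\Psi\in\mathcal M$ vanishes near $\Delta$, then it vanishes on $J\times J'$ for all admissible pairs of some level. Hence $\Psi(A)=\sum\Psi(1_JA1_{J'})=0$ for $A\in X$. Let $E':=\{u(s)\overline{u(t)}:(s,t)\in\Delta\}$. For $\l\in\T\setminus E'$, choose $G\in C^\infty(\T)$ with $(\l-z)G(z)=1$ near $E'$. Then $G(T)$ is the inverse of $\l I-T$. So $\sigma(T)\subseteq E'$, and $f$ vanishes on $\sigma(T)$ by \eqref{symbol}.

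Let $\mu$ be the normalised surface measure on the unit sphere of $\R^3$, so that $\hat\mu(y)=|y|^{-1}\sin|y|$. The distribution $\nu$ with
\[
\hat\nu(y)=\cos|y|=\frac{d}{dr}\Big|_{r=1}r\hat\mu(ry)
\]
is supported on the sphere, and convolution with $\nu$ is bounded on $L^2(\R^3)$. Its compression $A$ to $L^2(Q)$ therefore belongs to $X$. By \eqref{symbol},
\[
f(T)A=\sum_{i=1}^3\big(x_i^2A-2x_iAx_i+Ax_i^2\big)-A,
\]
where $x_1,x_2,x_3$ are the coordinate functions on $Q$. This is the compression of convolution with $(|x|^2-1)\nu$. Since $(-\nabla^2-1)\cos|y|=2|y|^{-1}\sin|y|$, we have $(|x|^2-1)\nu=2\mu$. Hence $\langle(f(T)A)1_Q,1_Q\rangle=2\int_Q\mu*1_Q>0$, and $f(T)\ne0$.

\smallskip
\emph{The resolvent estimate.} A cylinder $J$ of level $j$ is the first member of at most $Ca^{2j}$ admissible pairs. Suppose that the symbol of $\Psi\in\mathcal M$ is constant on each rectangle $J\times J'$ of level $j$, and has modulus at most $1$. For $A\in X$ and $h\in H$, the Cauchy--Schwarz inequality gives
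\[
\|\Psi(A)h\|^2\le Ca^{2j}\sum_{J,J'}\|1_JA1_{J'}h\|^2\le Ca^{2j}\|A\|^2\|h\|^2.
\]
Thus $\Psi$ has norm at most $Ca^j$ on $X$.

Let $G\in C^1(\T)\subseteq W(\T)$. Define $u_j$ like $u$, but using only $s_1,\dots,s_j$, and let $\Psi_j\in\mathcal M$ have symbol $G(u_j(s)\overline{u_j(t)})$. Since $u_j\to u$ uniformly, $\Psi_j\to G(T)$ in norm on $X$. The symbol of $\Psi_l-\Psi_{l-1}$ is constant on rectangles of level $l$, and it is bounded by $Cb^{-n_l}\|\partial_\theta G\|_\infty$. Therefore
\begin{equation}\label{GT}
\begin{aligned}
\|G(T)\|&\le Ca^j\|G\|_\infty+C\sum_{l>j}a^lb^{-n_l}\|\partial_\theta G\|_\infty\\
&\le Ca^j\big(\|G\|_\infty+b^{-n_{j+1}}\|\partial_\theta G\|_\infty\big).
\end{aligned}
\end{equation}
Now $\gamma_T(N)$ is the supremum of $\|G(T)\|$ over the functions
\[
G(z)=(1-r)\int_{-\pi}^\pi\frac{k(\theta)}{(1-re^{i\theta}z)^2}\,d\theta,
\]
where $0\le r\le1-1/N$ and $k$ is measurable with $|k|\le1$. These functions satisfy $\|G\|_\infty\le2\pi$ and $\|\partial_\theta G\|_\infty\le4\pi N$. So (i) follows from \eqref{GT}.
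\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In Proposition \ref{example} we have $\gamma_T(N)\le Ca^j$ and $\omega_f(1/N)\le Ca^{-j}$ whenever $b^{n_j}\le N\le b^{n_{j+1}}$. Hence the product is bounded, for any choice of the parameters.

For (a), choose $a$ so large that $\beta:=\log a/\log(16a^3)\ge\alpha$, and let $n_j:=\lceil j\beta/\alpha\rceil$. Then $b^{\alpha n_j}$ is comparable to $a^j$, and (i) and (ii) give the two assertions. For (b), take $a=2$ and choose the $n_j$ so that $\gamma(b^{n_j})\ge2^j$.
\end{proof}

\begin{rems}\label{end}
(a) Every $\l\in\sigma_u(T)$ is an approximate eigenvalue of $T$, so $|f(\l)|\le\|T^nf(T)\|$ for all $f\in\A_T$ and $n\ge0$. Thus the vanishing of $f$ on $\sigma_u(T)$ is necessary in Theorems \ref{general}(b) and \ref{main}. If $T$ has a bounded $\B(\D)$-calculus and $\sigma_u(T)$ is non-empty, then Theorem \ref{general}(a) shows that $\limsup_n\|T^nf(T)\|$ is comparable to $\max_{\sigma_u(T)}|f|$ for all $f\in\A_T$. For Hilbert space contractions the two quantities are known to be equal \cite{Zar13}.

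(b) The natural strengthening of Corollary \ref{holder} would be that $\|T^nf(T)\|\to0$ for every power-bounded $T$ on a Banach lattice and every $f\in W^+(\D)$ vanishing on $\sigma_u(T)$. We have neither a proof nor a counterexample, even on $L^p$ for $p\ne2$. Our argument needs about $\log\gamma_T(N)/\log(1/\omega_f(1/N))$ levels, and its constants grow with the number of levels. Condition \eqref{epscond} is what keeps that number bounded.

(c) Theorem \ref{sharp}(a) does not cover $\alpha\in[1/3,1/2)$, and we make no claim about that range. By Theorem \ref{main}, none of the spaces in Proposition \ref{example} has local unconditional structure.
\end{rems}

\begin{thebibliography}{99}

\bibitem{AOR87} G.\,R. Allan, A.\,G. O'Farrell and T.\,J. Ransford, A Tauberian theorem arising in operator theory, \emph{Bull. London Math. Soc.} 19 (1987), 537--545.

\bibitem{Arn21} L. Arnold, Derivative bounded functional calculus of power bounded operators on Banach spaces, arXiv:2010.04523.

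\bibitem{Arv74} W. Arveson, Operator algebras and invariant subspaces, \emph{Ann. of Math.} 100 (1974), 433--532.

\bibitem{BS22} C. Batty and D. Seifert, A Katznelson--Tzafriri theorem for analytic Besov functions of operators, arXiv:2201.12076.

\bibitem{BS22a} C. Batty and D. Seifert, Some developments around the Katznelson--Tzafriri theorem, arXiv:2204.13411.

\bibitem{CNV26} M. Callewaert, L. Neyt and J. Vindas, Spectral characterizations of stable operator semigroups, arXiv:2606.15926.

\bibitem{Car52} L. Carleson, Sets of uniqueness for functions regular in the unit circle, \emph{Acta Math.} 87 (1952), 325--345.

\bibitem{CP01} Ph. Cl\'ement and J. Pr\"uss, An operator-valued transference principle and maximal regularity on vector-valued $L_p$-spaces, in \emph{Evolution Equations and their Applications in Physical and Life Sciences}, Dekker, 2001, 67--87.

\bibitem{CW77} R.\,R. Coifman and G. Weiss, \emph{Transference Methods in Analysis}, Amer. Math. Soc., 1977.

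\bibitem{DJT95} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge Univ. Press, 1995.

\bibitem{ESZ90} J. Esterle, E. Strouse and F. Zouakia, Theorems of Katznelson--Tzafriri type for contractions, \emph{J. Funct. Anal.} 94 (1990), 273--287.

\bibitem{GT15} E. Gardella and H. Thiel, Banach algebras generated by an invertible isometry of an $L^p$-space, \emph{J. Funct. Anal.} 269 (2015), 1796--1839.

\bibitem{GL74} Y. Gordon and D.\,R. Lewis, Absolutely summing operators and local unconditional structures, \emph{Acta Math.} 133 (1974), 27--48.

\bibitem{JJ78} W.\,B. Johnson and L. Jones, Every $L_p$ operator is an $L_2$ operator, \emph{Proc. Amer. Math. Soc.} 72 (1978), 309--312.

\bibitem{Kah70} J.-P. Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, 1970.

\bibitem{KLW} N.\,J. Kalton, E. Lorist and L. Weis, Euclidean structures and operator theory in Banach spaces, arXiv:1912.09347.

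\bibitem{KT86} Y. Katznelson and L. Tzafriri, On power bounded operators, \emph{J. Funct. Anal.} 68 (1986), 313--328.

\bibitem{KvN97} L. K\'erchy and J. van Neerven, Polynomially bounded operators whose spectrum on the unit circle has measure zero, \emph{Acta Sci. Math. (Szeged)} 63 (1997), 551--562.

\bibitem{Lek09} Z. L\'eka, A Katznelson--Tzafriri type theorem in Hilbert spaces, \emph{Proc. Amer. Math. Soc.} 137 (2009), 3763--3768.

\bibitem{LT79} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{Pel82} V.\,V. Peller, Estimates of functions of power bounded operators on Hilbert spaces, \emph{J. Operator Theory} 7 (1982), 341--372.

\bibitem{Pol53} H. Pollard, The harmonic analysis of bounded functions, \emph{Duke Math. J.} 20 (1953), 499--512.

\bibitem{Sch48} L. Schwartz, Sur une propri\'et\'e de synth\`ese spectrale dans les groupes non compacts, \emph{C. R. Acad. Sci. Paris} 227 (1948), 424--426.

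\bibitem{ST07} V. Shulman and L. Turowska, Beurling--Pollard type theorems, arXiv:math/0508165.

\bibitem{Var67} N.\,Th. Varopoulos, Tensor algebras and harmonic analysis, \emph{Acta Math.} 119 (1967), 51--112.

\bibitem{Zar13} M. Zarrabi, Some results of Katznelson--Tzafriri type, \emph{J. Math. Anal. Appl.} 397 (2013), 109--118.

\end{thebibliography}

\end{document}
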